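\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xh}{\widehat{x}}
\newcommand{\thh}{\widehat{\theta}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Th}{\widehat{T}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Exactly how well can a sparse vector be estimated?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cand\`es and Davenport showed that a $k$-sparse vector in $\R^n$, observed through an $m\times n$ matrix $A$ in Gaussian noise, cannot be estimated with mean-squared error below a constant times $k\sigma^2\log(n/k)/\norm{A}_F^2$. We replace this bound by
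\[
\frac{m\sigma^2}{\norm{A}_F^2}\Big[(n/k)^{(2-o(1))k/m}-1\Big],
\]
which holds for every matrix, uniformly in $m$ and $k$, as $n/k\to\infty$. When $m/k\to\infty$, we show that this is the minimax risk of the i.i.d.\ Gaussian ensemble. When also $k\to\infty$, we determine the least risk that any random matrix can attain: with $\rho=(2k/m)\log(n/k)$, the factor $e^\rho-1$ becomes $(e^\rho-1-\rho)/\rho$. Thus no fixed matrix improves on Gaussian measurements, but for bounded $\rho$ a random rescaling of their columns at least halves the error, and nothing does better.
\end{abstract}

\begin{center}
compressive sensing, minimax risk, reverse hypercontractivity, entropy power inequality
\end{center}

\section{Introduction}

Let $\Sigma_k$ be the set of vectors in $\R^n$ with at most $k$ nonzero entries. A basic task in compressive sensing and in high-dimensional regression is to recover $x\in\Sigma_k$ from
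\begin{equation}\label{eq:model}
y=Ax+z,\qquad A\in\R^{m\times n},\quad z\sim\cN(0,\sigma^2I).
\end{equation}
If $A$ has i.i.d.\ $\cN(0,1/n)$ entries and $m$ exceeds a large multiple of $k\log(n/k)$, the Dantzig selector has squared error $O(k\sigma^2\log(n)/m)$ per coordinate with high probability~\cite{CT}. Other matrices and other estimators can be compared with this benchmark through the minimax risk
\begin{equation}\label{eq:risk}
M^*(A)=\inf_{\xh}\ \sup_{x\in\Sigma_k}\ \E\Big[\frac1n\norm{\xh(A,y)-x}^2\Big].
\end{equation}
Cand\`es and Davenport~\cite{CD} proved that every matrix obeys
\begin{equation}\label{eq:CD}
M^*(A)\ge C_1\frac{k\sigma^2}{\norm{A}_F^2}\log(n/k),
\end{equation}
where $C_1$ is asymptotically $1/128$.

\subsection{Criticism}

The bound (\ref{eq:CD}) leaves room for a well-designed matrix to beat Gaussian measurements by a large constant factor. It also sees the matrix only through its energy $\norm{A}_F^2$. It therefore puts no price on packing the same energy into fewer rows, although saving rows is the purpose of compressive sensing.

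A further issue is that the benchmark uses a random matrix. Definition (\ref{eq:risk}) makes sense for any random $A$ independent of $z$, with the expectation taken over both. The estimator then sees the realization of $A$, while the signal may depend only on its law. A random matrix can have smaller risk than all of its realizations, so a sharp theory has to treat fixed and random matrices separately.

\subsection{Where is the limit?}

We are led to the following questions.
\begin{quote}
\emph{Given the number of measurements and the sensing energy, can a fixed matrix beat the Gaussian ensemble at all? Can a random one, and by how much?}
\end{quote}
The answers involve the quantities
\[
\rho=\frac{2k}{m}\log(n/k),\qquad
\psi(s)=\int_0^1(e^{su}-1)\,du=\frac{e^s-1-s}{s}.
\]
Our main result is a pair of lower bounds.

\begin{thm}\label{thm:lower}
For each $\eps\in(0,1)$ there is an $N_0$ such that the following hold for all $m\ge1$, $k\ge1$ and $n\ge N_0k$. Every fixed nonzero $m\times n$ matrix obeys
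\begin{equation}\label{eq:fixed}
M^*(A)\ge\frac{m\sigma^2}{\norm{A}_F^2}\big(e^{(1-\eps)\rho}-1\big).
\end{equation}
Every random $m\times n$ matrix with $0<\E\norm{A}_F^2<\infty$ obeys
\begin{equation}\label{eq:random}
M^*(A)\ge\frac{m\sigma^2}{\E\norm{A}_F^2}\,\psi\big((1-\eps)\rho\big).
\end{equation}
\end{thm}

Since $e^s-1\ge s$, the bound (\ref{eq:fixed}) contains (\ref{eq:CD}) with $C_1=2-2\eps$. It is exponentially stronger when $\rho$ is large. The next theorem gives matching upper bounds.

\begin{thm}\label{thm:upper}
Suppose that $n/k\to\infty$ and $m/k\to\infty$.
\begin{enumerate}[(a)]
\item If $A$ has i.i.d.\ centered Gaussian entries, then
\begin{equation}\label{eq:gauss}
M^*(A)=\frac{m\sigma^2}{\E\norm{A}_F^2}\big(e^{(1+o(1))\rho}-1\big).
\end{equation}
\item If also $k\to\infty$, then multiplying the columns of a Gaussian matrix by suitable i.i.d.\ scalars gives a random matrix with
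\[
M^*(A)=\frac{m\sigma^2}{\E\norm{A}_F^2}\,\psi\big((1+o(1))\rho\big).
\]
\item If $\rho\to0$, or if $k=1$ and $\rho$ has a finite limit, then there are fixed matrices obeying (\ref{eq:gauss}).
\end{enumerate}
\end{thm}

Suppose that $m\ge ck\log(n/k)$ for some fixed $c>0$, however small. Then $\rho$ is bounded and these formulas are exact up to a factor $1+o(1)$. In this range no fixed matrix beats the Gaussian ensemble. For $k\to\infty$, the best random matrix beats it by the factor
\[
\frac{e^\rho-1}{\psi(\rho)}\ge\max(2,\rho).
\]
When $\rho\to\infty$, the theorems identify the exponent of the risk. Part (c) shows that no larger function of $\rho$ can replace $e^\rho-1$ in (\ref{eq:fixed}). We do not claim that a fixed matrix attains (\ref{eq:fixed}) outside the cases listed there.

As in~\cite{CD}, the lower bounds carry over to noise that enters before the measurement.

\begin{cor}
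Let $y=A(x+w)$, where $w\sim\cN(0,\sigma^2I)$ is independent of $A$, and let $n\ge N_0k$. The minimax risk is at least $\sigma^2(e^{(1-\eps)\rho}-1)$ if $A$ is fixed, and at least $\sigma^2\psi((1-\eps)\rho)$ if $A$ is random.
\end{cor}

\begin{proof}
Let the rows of $V$ be an orthonormal basis of the row space of $A$. Observing $y$ is equivalent to observing $Vx+Vw$, and $Vw$ is white noise of variance $\sigma^2$. Append zero rows to $V$, and independent noise to the data, until there are $m$ rows. This is model (\ref{eq:model}) with squared Frobenius norm at most $m$, so Theorem~\ref{thm:lower} applies.
\end{proof}

\subsection{Related work}

Bounds of the order (\ref{eq:CD}) under assumptions on $A$ appear in~\cite{RWY,YZ}. Shorter proofs of (\ref{eq:CD}) are given in~\cite{DW,SC}, the latter with $C_1=1/32-o(1)$. The constant $2$ is familiar, and we claim no novelty for it. It is classical for $A=I$~\cite{DJHS}, and lower bounds of this type extend to other fixed designs by treating one coordinate at a time~\cite{YZ,Nd}. For Gaussian matrices it was obtained by Su and Cand\`es~\cite{SuC} in probability and by Guo, Ghosh, Weng and Maleki~\cite{GGWM} in expectation. Both of these results require $\rho\to0$.

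Two earlier works are closest to ours when $\rho$ is not small. Verzelen~\cite[Proposition 6.2]{Ve} showed that fixed matrices with equal column norms obey
\[
M^*(A)\ge\frac{c_1\sigma^2}{\norm{A}_F^2}\max\big\{k\log(en/k),\,e^{c_2\rho}\big\}
\]
for unspecified constants $c_1,c_2$. His exponential term takes over only when $\rho$ is at least of order $\log m$. The bound (\ref{eq:fixed}) gains a factor $m$ in that term and has explicit constants. Reeves, Xu and Zadik~\cite{RXZ} proved that, for Gaussian matrices and binary signals, recovery jumps from nothing to all at signal-to-noise ratio $e^\rho-1$. Their converse assumes $k\le n^{1/2-\delta}$ and a large signal-to-noise ratio. We show that the same threshold limits every fixed matrix and governs the Gaussian risk over all of $\Sigma_k$. The lower half of Theorem~\ref{thm:upper}(a) uses the area argument described in their paper. We know of no earlier determination of the optimal risk over all random matrices.

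The usual route to a lower bound for arbitrary matrices compares a rate-distortion function with a channel capacity~\cite{ASZ,PW}. Here that comparison gives the factor $\max_{0\le D\le1}D(e^{(1-D)\rho}-1)$, which is about $\rho/4$ for small $\rho$ and matches neither bound in Theorem~\ref{thm:lower}. The loss comes from allowing the estimator to find part of the support. For a fixed matrix, we construct a prior under which almost none of the support can be found. For a random matrix, we add up the cost of partial recovery over many noise levels.

Several tools are borrowed. Reverse hypercontractivity was developed as a method for converses by Liu, van Handel and Verd\'u~\cite{LHV}. Optimizing a penalized entropy functional is an idea used in~\cite{TW,GGMT}. The proof of (\ref{eq:random}) adapts Bergmans' converse for the Gaussian broadcast channel~\cite{Be}. Our block signals and column weights are modeled on sparse superposition codes~\cite{JB} and on layered coding for fading channels~\cite{SS}.

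Section~\ref{sec:proof} proves Theorem~\ref{thm:lower}, using a prior built in Section~\ref{sec:prior}. Section~\ref{sec:matrix} proves parts (a) and (b) of Theorem~\ref{thm:upper}. Two lemmas and part (c) are proved in the Appendix.

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$. The columns of $A$ are $a_j$, and a subscript $T$ restricts a vector, a tuple, or the columns of a matrix to the index set $T$. Restricted vectors are padded with zeros when convenient. The symbol $\norm{\cdot}$ is the Euclidean or operator norm, and $^+$ denotes the pseudoinverse. Entropy, differential entropy and mutual information are $H$, $h$ and $I$, in nats. By rescaling, we take $\sigma=1$ from now on. Both $\phi(s)=e^s-1$ and $\phi=\psi$ are convex and vanish at zero, so
\begin{equation}\label{eq:absorb}
c\,\phi(s)\ge\phi(cs)\quad(0\le c\le1),\qquad c\,\phi(s)\le\phi(cs)\quad(c\ge1).
\end{equation}

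\section{Proof of Main Result}\label{sec:proof}

We may assume that $M^*(A)$ is finite. Fix $R>nM^*(A)$ and $\eta\in(0,1/4)$. In this section and the next, $C$ denotes constants that depend only on $\eta$. Put $N=\lfloor n/k\rfloor$ and $\nu=\log N$, and choose disjoint blocks $B_1,\dots,B_k\subset[n]$ of size $N$.

Let $J=(J_1,\dots,J_k)$ be a random tuple of indices, independent of $(A,z)$. We call $J$ \emph{admissible} if each $J_i$ lies in a block fixed in advance, and no block serves more than $2/\eta$ positions $i$. Indices may repeat. For a tuple of any length and $t>0$, write
\[
y_t(J)=\sum_i a_{J_i}+\sqrt t\,z .
\]
The following lemma says that a good estimator reveals many of the indices, up to a bounded entropy each. It is proved in the Appendix.

\begin{lemma}\label{lem:list}
Let $A$ be fixed or random, let $J$ be admissible, and let $t>0$. There is a set $S\subset[k]$, which is a function of $(A,J)$ alone, such that
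\[
k-\E|S|\le\frac{Rt}{(1-\eta)^4}\qquad\text{and}\qquad H\big(J_S\mid S,A,y_t(J)\big)\le Ck .
\]
\end{lemma}

In the rest of this section, $J$ is uniform on $B_1\times\dots\times B_k$. Given $A$, the vectors $a_{J_i}$ are independent, so the covariance of their sum has trace at most $\norm{A}_F^2/N$. The Gaussian maximum entropy bound and Jensen's inequality give
\begin{equation}\label{eq:cap}
h\big(y_t(J)\mid A\big)\le\frac m2\log\big(2\pi e(t+P)\big),\qquad P=\frac{\E\norm{A}_F^2}{mN}.
\end{equation}

\begin{proof}[Proof of (\ref{eq:fixed})]
Choose $t$ so that $\frac m2\log(1+P/t)=(1-2\eta)k\nu$. Since $H(J)=k\nu$, (\ref{eq:cap}) gives $H(J\mid y_t(J))\ge2\eta k\nu$. Lemma~\ref{lem:prior} below then supplies an admissible tuple $J^*$. Let $S$ be the set that Lemma~\ref{lem:list} associates with $J^*$. The two lemmas together give $\E|S|\le Ck/\sqrt\nu$, which is at most $\eta k$ once $N$ is large in terms of $\eta$. Hence $Rt\ge(1-\eta)^5k$, that is,
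\[
\frac Rn\ge(1-\eta)^5\,\frac{kN}{n}\,\frac{m}{\norm{A}_F^2}\Big(e^{2(1-2\eta)k\nu/m}-1\Big).
\]
Let $R$ decrease to $nM^*(A)$. Both $kN/n$ and $\nu/\log(n/k)$ tend to $1$ as $n/k\to\infty$. Taking $\eta$ small and using (\ref{eq:absorb}) finishes the proof.
\end{proof}

The law of $J^*$ depends on $A$, so this argument is not available for a random matrix. There we keep the uniform prior and vary the noise.

\begin{proof}[Proof of (\ref{eq:random})]
Let $q=\lceil1/\eta\rceil$, $t_0=(1-\eta)^4k/R$ and $t_i=(1-i/q)t_0$. For $1\le i<q$, apply Lemma~\ref{lem:list} at level $t_i$ to obtain a set $S_i$ with $\E|S_i|\ge ik/q$. Define
\[
U_0=(A,S_1,\dots,S_{q-1}),\qquad U_i=(U_{i-1},J_{S_i}),\qquad
I_i=I\big(J_{S_i};y_{t_i}(J)\mid U_{i-1}\big).
\]
Lemma~\ref{lem:list} gives $I_i\ge H(J_{S_i}\mid U_{i-1})-Ck$. By the chain rule, $I_1+\dots+I_i\ge H(J_{S_i}\mid U_0)-Ck$. Also,
\[
k\nu=H(J\mid A)\le qk\log2+H(J_{S_i}\mid U_0)+\nu(k-\E|S_i|).
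\]
So $I_1+\dots+I_i\ge ik\nu/q-Ck$. For $N$ large in terms of $\eta$, it follows that
\begin{equation}\label{eq:rates}
E_i:=\exp\Big(\frac2m(I_1+\dots+I_i)\Big)\ge e^{\rho' i/q},\qquad \rho'=\frac{2(1-\eta)k\nu}{m}.
\end{equation}

Set $E_0=1$ and
\[
p_i(t)=\frac1{2\pi e}\exp\Big(\frac2m h\big(y_t(J)\mid U_i\big)\Big)-t .
\]
By (\ref{eq:cap}), $p_0(t)\le P$. Each $U_i$ is a function of $(A,J)$, which is independent of $z$, so $p_i(t)\ge0$. The conditional entropy power inequality~\cite{Be} states that
\[
e^{2h(X+Z\mid U)/m}\ge e^{2h(X\mid U)/m}+2\pi e s
\]
when $Z\sim\cN(0,sI)$ in $\R^m$ is independent of $(X,U)$. It shows that $p_i$ is nondecreasing. The definition of $I_i$ reads $E_{i-1}(p_{i-1}(t_i)+t_i)=E_i(p_i(t_i)+t_i)$. Therefore
\[
E_{i-1}\,p_{i-1}(t_i)\ge E_i\,p_i(t_{i+1})+t_i(E_i-E_{i-1}),
\]
where $p_{q-1}(t_q)$ is read as $0$. Sum over $i$, sum by parts, and use (\ref{eq:rates}):
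\[
P\ge\sum_{i=1}^{q-1}t_i(E_i-E_{i-1})=\frac{t_0}{q}\sum_{i=1}^{q-1}(E_i-1)
\ge t_0\int_0^{1-\eta}(e^{\rho's}-1)\,ds=(1-\eta)t_0\,\psi\big((1-\eta)\rho'\big).
\]
Substituting the values of $P$ and $t_0$ gives
\[
\frac Rn\ge(1-\eta)^5\,\frac{kN}{n}\,\frac{m}{\E\norm{A}_F^2}\,\psi\big((1-\eta)\rho'\big),
\]
and we conclude as before.
\end{proof}

\section{Prior Construction}\label{sec:prior}

The capacity bound (\ref{eq:cap}) shows only that a small fraction of the uniform tuple stays hidden. We now turn this into a prior under which almost the whole tuple stays hidden. We first isolate a subtuple with no recoverable part, and then fill all $k$ positions with copies of it.

\begin{lemma}\label{lem:prior}
Let $A$ be fixed, $t>0$ and $\nu\ge1$. Suppose that the uniform tuple obeys $H(J\mid y_t(J))\ge2\eta k\nu$. Then there is an admissible tuple $J^*$ such that every set $S\subset[k]$ that is a function of $J^*$ obeys
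\[
\nu\,\E|S|\le C\Big(H\big(J^*_S\mid S,y_t(J^*)\big)+k\sqrt\nu\Big).
\]
\end{lemma}

\begin{proof}
For $T\subset[k]$ and a random tuple $X$ with law $\pi$ on $\prod_{i\in T}B_i$, define
\[
\Delta(T,\pi)=\nu|T|-H(X)\ge0,\qquad
F(T,\pi)=H\big(X\mid y_t(X)\big)-\eta\nu|T|-\sqrt\nu\,\Delta(T,\pi).
\]
Both are zero for empty $T$. The function $F$ is continuous in $\pi$, so it has a maximizer $(T,\pi)$. Write $\Delta=\Delta(T,\pi)$. Comparison with the uniform tuple gives $F(T,\pi)\ge\eta k\nu$. Since $H(X\mid y_t(X))\le\nu|T|$, we obtain
\begin{equation}\label{eq:core}
|T|\ge\eta k,\qquad \Delta\le k\sqrt\nu .
\end{equation}

\emph{The maximizer has no recoverable part.} Let $X\sim\pi$, and let $Q\subset T$ be any random set such that $(X,Q)$ is independent of $z$. We claim that
\begin{equation}\label{eq:hard}
\eta\nu\,\E|Q|\le H\big(X_Q\mid Q,y_t(X)\big)+(1+\sqrt\nu)\,k\log2 .
\end{equation}
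Let $\pi_Q$ be the conditional law of $X_{T\setminus Q}$ given $Q$. Once $Q$ and $X_Q$ are known, their contribution can be subtracted from $y_t(X)$. Hence
\[
H\big(X\mid y_t(X)\big)\le H(Q)+H\big(X_Q\mid Q,y_t(X)\big)+H\big(X_{T\setminus Q}\mid Q,y_t(X_{T\setminus Q})\big).
\]
Likewise $H(X)\le H(Q)+\nu\,\E|Q|+H(X_{T\setminus Q}\mid Q)$, which says that $\E\,\Delta(T\setminus Q,\pi_Q)\le\Delta+H(Q)$. Given $Q$, the noise is still standard Gaussian and independent of $X$. The two bounds therefore yield
\[
\E\,F(T\setminus Q,\pi_Q)\ge F(T,\pi)+\eta\nu\,\E|Q|-H\big(X_Q\mid Q,y_t(X)\big)-(1+\sqrt\nu)H(Q).
\]
The left side is at most $F(T,\pi)$, and $H(Q)\le k\log2$. This proves (\ref{eq:hard}).

\emph{Filling $k$ positions.} Write $k=q|T|+s$ with $0\le s<|T|$. By (\ref{eq:core}), $1\le q\le1/\eta$. Fix $T'\subset T$ of size $s$. Draw $X^1,\dots,X^q$ independently from $\pi$. Let $X^0$ agree with $X^1$ on $T\setminus T'$, and draw $X^0_{T'}$ afresh from its conditional law under $\pi$ given those coordinates. Set
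\[
J^*=(X^1,\dots,X^q,X^0_{T'}).
\]
This tuple has $k$ positions and uses each block at most $q+1\le2/\eta$ times, so it is admissible. Each of $X^0,\dots,X^q$ is a subtuple of $J^*$ with law $\pi$, and together they cover all positions. Moreover,
\[
H(J^*)=qH(X)+H(X_{T'}\mid X_{T\setminus T'})\ge(q+1)H(X)-\nu(|T|-s)=k\nu-(q+1)\Delta .
\]
Fix $i\in\{0,\dots,q\}$, and let $V$ list the $k-|T|$ entries of $J^*$ outside $X^i$. Then
\begin{equation}\label{eq:indep}
I(X^i;V)=H(X^i)+H(V)-H(J^*)\le(q+1)\Delta\le Ck\sqrt\nu .
\end{equation}

Now let $S$ be a function of $J^*$. Let $Q\subset T$ record which positions of $X^i$ belong to $S$, and put $Y=y_t(X^i)$. Since $(Y,V)$ determines $y_t(J^*)$,
\begin{align*}
H(X^i_Q\mid Q,Y)
&\le H(S)+H(X^i_Q\mid S,Y,V)+I(X^i_Q;V\mid S,Y)\\
&\le H(S)+H\big(J^*_S\mid S,y_t(J^*)\big)+I(S,X^i,Y;V)\\
&\le 2H(S)+H\big(J^*_S\mid S,y_t(J^*)\big)+I(X^i;V).
\end{align*}
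The last step uses that $Y$ is a function of $(X^i,z)$ and that $z$ is independent of $J^*$. Insert this bound and (\ref{eq:indep}) into (\ref{eq:hard}), and use $H(S)\le k\log2$. Summing over the $q+1$ values of $i$ proves the lemma.
\end{proof}

\section{Sensing Matrix Construction}\label{sec:matrix}

Assume now that $n/k\to\infty$ and $m/k\to\infty$. Fix $\eps\in(0,1/4)$ and put $L=\log(n/k)$, so that $2kL=m\rho$. All $o(\cdot)$ and $O(\cdot)$ bounds are deterministic and uniform in the signal, but may depend on $\eps$. Inequalities are asserted far enough along the sequence. Theorem~\ref{thm:upper} follows from the bounds below by letting $\eps$ tend to zero slowly.

Let $G$ be $m\times n$ with i.i.d.\ $\cN(0,1/m)$ entries, so that $\E\norm{G}_F^2=n$. Let $y=G\theta+z$, where $\theta$ is supported in a set $K$ of size $k$. Write $\Pi_T$ for the orthogonal projection onto the range of $G_T$. We select a support by a criterion of BIC type,
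\begin{equation}\label{eq:est}
\Th\in\mathop{\arg\min}_{|T|\le k}\ \frac m2\log\norm{y-\Pi_Ty}^2+\lambda|T|,\qquad\lambda=(1+\eps)L,
\end{equation}
and let $\thh$ be the least-squares fit on $\Th$. If $\Sh=K\setminus\Th$ is the missed set, then $\thh-\theta=d-\theta_{\Sh}$ with $d$ supported on $\Th$. For $S\subset K$, put
\[
\ell(S)=\frac m2\log\big(1+\norm{\theta_S}^2/m\big).
\]
The next lemma, proved in the Appendix, describes the missed set and shows that it accounts for essentially all of the error.

\begin{lemma}\label{lem:est}
There is an event $\Omega$ of probability $1-o(1)$ such that
\begin{enumerate}[(i)]
\item on $\Omega$, every $S\subset\Sh$ obeys $\ell(\Sh)-\ell(S)\le\lambda|\Sh\setminus S|+o(kL)$; and
\item $\E\big[\norm{d}^2\one_\Omega+\norm{\thh-\theta}^2\one_{\Omega^c}\big]\le e^{(1+2\eps)\rho}\,o(kL)$.
\end{enumerate}
\end{lemma}

Taking $S=\emptyset$ in (i) shows that, on $\Omega$,
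\begin{equation}\label{eq:missed}
\norm{\theta_{\Sh}}^2\le m\big(e^{(1+2\eps)\rho}-1\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
By scaling we may take $A=G$. Combining (\ref{eq:missed}) with (ii) gives
\begin{equation}\label{eq:gaussup}
nM^*(G)\le m\big((1+o(\rho))e^{(1+2\eps)\rho}-1\big)\le m\big(e^{(1+3\eps)\rho}-1\big).
\end{equation}

For the lower bound, put $\gamma=\sqrt\eps$. Let $J$ be the uniform tuple of Section~\ref{sec:proof}. Let $\theta$ equal $\mu$ on its indices and $0$ elsewhere, where $\frac m2\log(1+k\mu^2/m)=(1-\gamma)kL$. Append independent measurements of the same kind until there are $m'=\lceil(1+2\eps)m/(1-\gamma)\rceil$, and call the enlarged data $(G',y')$. Lemma~\ref{lem:est} applies to these data with signal $\sqrt{m'/m}\,\theta$. By concavity,
\[
\ell(S)=\frac{m'}2\log\big(1+|S|\mu^2/m\big)\ge(1+2\eps)L|S| ,
\]
so (i) gives $\E|\Sh|=o(k)$. Given $\Th$, the tuple $J$ is specified by a subset of $\Th$ and one index in each of the $|\Sh|$ remaining blocks. Thus $H(J\mid G',y')\le k\log2+L\,\E|\Sh|=o(kL)$, and $I(J;y'\mid G')\ge(1-o(1))kL$.

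Now expand this information by the chain rule. Each of the first $m$ measurements contributes at most $\frac12\log(1+k\mu^2/m)$. Let $\widetilde\theta$ be any estimator based on those $m$ measurements. A later measurement $y_i$, with row $g_i$, contributes at most
\[
h\big(y_i-\langle g_i,\widetilde\theta\rangle\big)-h(z_i)\le\tfrac12\log\big(1+\E\norm{\widetilde\theta-\theta}^2/m\big).
\]
Taking $\widetilde\theta$ arbitrarily close to minimax, we find $(\gamma-o(1))kL\le\frac{m'-m}2\log(1+nM^*(G)/m)$. Hence
\[
\log\big(1+nM^*(G)/m\big)\ge(1-o(1))\,\frac{1-\gamma}{1+2\gamma}\,\rho .\qedhere
\]
\end{proof}

Against a Gaussian matrix, the worst signal sits just below the recovery threshold and is lost entirely. Random column weights prevent the signal from being placed there. We choose their law so that no choice of amplitudes can exceed the bound (\ref{eq:random}).

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
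By (\ref{eq:random}), only the upper bound is needed. There is a $\rho_0(\eps)$ such that $e^{(1+3\eps)\rho}-1\le\psi((1+4\eps)\rho)$ for $\rho\ge\rho_0$. In that range (\ref{eq:gaussup}) suffices, so assume $\rho\le\rho_0$. Put
\[
r=(1+2\eps)\rho,\qquad \omega(s)=\frac{e^{rs}-1}{r},\qquad w_j=\omega(U_j),\qquad A=G\,\mathrm{diag}(\sqrt{w_j}),
\]
where the $U_j$ are i.i.d.\ uniform on $[\eps,1+\eps]$ and independent of $(G,z)$. Then $w_j\ge\eps$, and
\begin{equation}\label{eq:energy}
\E\norm{A}_F^2\le n\int_0^{1+\eps}\omega(s)\,ds=\frac{(1+\eps)n}{r}\,\psi\big((1+\eps)r\big).
\end{equation}
Let $x$ be supported in $K$, and set $\theta_j=\sqrt{w_j}\,x_j$ and $\xh_j=\thh_j/\sqrt{w_j}$. This estimator uses $w$. Averaging it over the conditional law of $w$ given $A$ produces a function of $(A,y)$ with no larger risk. We apply Lemma~\ref{lem:est} conditionally on $w$. By (ii),
\begin{equation}\label{eq:reduce}
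\E\norm{\xh-x}^2\le\E\big[\norm{x_{\Sh}}^2\one_\Omega\big]+o(kL).
\end{equation}

We first show that the missed coordinates essentially lie below a threshold. Work on $\Omega$ and let
\[
\tau=2(1+2\eps)L\big(1+\norm{\theta_{\Sh}}^2/m\big),\qquad B=\{j\in\Sh:\theta_j^2>\tau\}.
\]
By (\ref{eq:missed}), $\tau\le C_\eps L$ for a constant $C_\eps$. Concavity of the logarithm gives
\[
\ell(\Sh)-\ell(\Sh\setminus B)\ge(1+2\eps)L\norm{\theta_B}^2/\tau,
\]
while $\lambda|B|\le(1+\eps)L\norm{\theta_B}^2/\tau$. So (i) gives $\norm{\theta_B}^2=o(kL)$, and hence $\norm{x_B}^2=o(kL)$.

Next we bound the energy below a given threshold. For $t\ge0$, let
\[
V(t)=\sum_{j\in K}(x_j^2+r\theta_j^2)\,\one\{\theta_j^2\le t\}.
\]
Since $\omega'=1+r\omega$, the $j$th term equals $x_j^2\omega'(U_j)\one\{x_j^2\omega(U_j)\le t\}$. By a change of variables its mean is at most $t$, whatever the value of $x_j$. The terms are independent and bounded by $(1/\eps+r)t$. Apply Chebyshev's inequality on a grid of spacing $\eps L/2$, and use that $V$ is nondecreasing. With probability $1-O(1/k)$,
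\begin{equation}\label{eq:lln}
V(t)\le kt+\eps kL\qquad\text{for all }0\le t\le C_\eps L .
\end{equation}
When $\Omega$ and (\ref{eq:lln}) both hold,
\[
\norm{x_{\Sh}}^2+r\norm{\theta_{\Sh}}^2\le V(\tau)+o(kL)\le k\tau+2\eps kL=rm+r\norm{\theta_{\Sh}}^2+2\eps kL .
\]
The terms in $\theta$ cancel, leaving $\norm{x_{\Sh}}^2\le(1+\eps)rm$. When $\Omega$ holds and (\ref{eq:lln}) fails, (\ref{eq:missed}) still gives $\norm{x_{\Sh}}^2=O(kL)$. Since $k\to\infty$, (\ref{eq:reduce}) yields $nM^*(A)\le(1+2\eps)rm$. Together with (\ref{eq:energy}) and (\ref{eq:absorb}), this gives
\[
M^*(A)\,\E\norm{A}_F^2\le m\,\psi\big((1+\eps)^2(1+2\eps)^2\rho\big).\qedhere
\]
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
We use Borell's reverse hypercontractive inequality~\cite{Bo} (see also~\cite{LHV}) with exponents $0$ and $\eta$. For independent standard Gaussian vectors $z,z'$ and a measurable function $f$ with values in $\{0,1\}$, it states that
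\begin{equation}\label{eq:borell}
\E_z\log\E_{z'}f\big(\sqrt{1-\eta}\,z+\sqrt\eta\,z'\big)\ge\frac1\eta\log\E f(z).
\end{equation}

If $Rt\ge(1-\eta)^4k$, take $S=\emptyset$. Otherwise let $x_j$ be the number of positions $i$ with $J_i=j$, so that $x\in\Sigma_k$. Put $t'=t/(1-\eta)$ and $y'=y_t(J)+\sqrt{\eta t'}\,z'$, with $z'$ independent of everything else. The noise in $y'$ has variance $t'$. By scaling, there is an estimator $\xh(A,y')$ with $\E\norm{\xh-x}^2\le Rt'\le k$.

Let $\Lambda=\{j:\xh_j>\eta\}$. An index $j\in\Lambda$ with $x_j=0$ contributes at least $\eta^2$ to the squared error. An index $j\notin\Lambda$ with $x_j\ge1$ contributes at least $(x_j-\eta)^2\ge(1-\eta)^2x_j$. Thus
\[
\E|\Lambda|\le(1+\eta^{-2})k,\qquad \E\,\#\{i:J_i\notin\Lambda\}\le Rt/(1-\eta)^3 .
\]
Define $S=\{i:\Prob(J_i\in\Lambda\mid A,J)\ge\eta\}$. The second expectation is at least $(1-\eta)(k-\E|S|)$, which proves the first claim.

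For the second claim, let $p_j=\Prob(j\in\Lambda\mid A,y_t(J))$, which is an average over $z'$ alone. Condition on $(A,J)$, take $i\in S$, and apply (\ref{eq:borell}) to the indicator of $J_i\in\Lambda$, viewed as a function of $(y'-Ax)/\sqrt{t'}$. This gives
\[
\E_z\log(1/p_{J_i})\le\eta^{-1}\log(1/\eta).
\]
Let $Z_i$ be the sum of $p_j$ over the block of position $i$. By admissibility, $\sum_i\E Z_i\le(2/\eta)\E|\Lambda|\le Ck$. Given $(S,A,y_t(J))$, the weights $\prod_{i\in S}p_{j_i}/(1+Z_i)$ sum to at most $1$ over the possible values $(j_i)_{i\in S}$ of $J_S$. Entropy is at most cross-entropy, so
\[
H\big(J_S\mid S,A,y_t(J)\big)\le\E\sum_{i\in S}\log\frac{1+Z_i}{p_{J_i}}\le\sum_i\E Z_i+\frac k\eta\log\frac1\eta\le Ck .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Let $\xi=L^{-1/2}+(k/m)^{1/2}$ and $u=\xi kL$. Then $u=o(kL)$, while $k$, $k\log(1/\xi)$ and $\rho$ are all $o(u)$. For $S\subset K$, let $\zeta_S=G\theta_S+z$. This vector is $\cN(0,e^{2\ell(S)/m}I)$ and is independent of the columns outside $S$. For $|T|\le k$ and $S=K\setminus T$, we have $y-\Pi_Ty=\zeta_S-\Pi_T\zeta_S$. Define
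\[
D(T)=\frac m2\log\frac{\norm{\zeta_S}^2}{\norm{\zeta_S-\Pi_T\zeta_S}^2}\ge0,\qquad
W(S)=\frac m2\log\frac{\norm{\zeta_S}^2}{\norm{z}^2}-\ell(S).
\]

\emph{Tail bounds.} We claim that for $t\ge0$,
\begin{align}
\Prob\big((1-\xi)D(T)\ge t\big)&\le(2/\xi)^ke^{-t} &&(|T|\le k),\label{eq:t1}\\
\Prob\big(\norm{G_T^+}\ge2e^{1+2t/m}\big)&\le e^{-t} &&(|T|\le2k),\label{eq:t2}\\
\Prob\big(|W(S)|>4\sqrt{\ell(S)u}+2u\big)&\le2e^{-u} &&(S\subset K).\label{eq:t3}
\end{align}

For (\ref{eq:t1}), enlarge the range of $G_T$ to a subspace of dimension $2k$ that is independent of $\zeta_S$. Then $e^{-2D(T)/m}\ge\beta$, where $\beta$ has the $\mathrm{Beta}(m/2-k,k)$ law. Since $\xi m\ge4k$,
\[
\E\,e^{(1-\xi)D(T)}\le\E\,\beta^{-(1-\xi)m/2}=\prod_{i=1}^k\frac{m/2-i}{\xi m/2-i}\le(2/\xi)^k ,
\]
and Markov's inequality applies.

For (\ref{eq:t2}), we may enlarge $T$ to size $2k\le m/2$. By~\cite[Proposition 10.4]{HMT}, an $m\times p$ standard Gaussian matrix $\Gamma$ with $2\le p\le m-4$ obeys
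\[
\Prob\Big(\norm{\Gamma^+}\ge\frac{e\sqrt m}{m-p+1}\,s\Big)\le s^{-(m-p+1)}\qquad(s\ge1).
\]
Take $\Gamma=\sqrt m\,G_T$ and $s=e^{2t/m}$.

For (\ref{eq:t3}), we may assume $\ell(S)>0$, since otherwise $W(S)=0$. The vector $\zeta=e^{-\ell(S)/m}\zeta_S$ is standard Gaussian. The pairs $(\zeta_i,z_i)$ are i.i.d.\ with squared correlation $1-c$, where $c=1-e^{-2\ell(S)/m}\le\min(1,2\ell(S)/m)$. For $b>0$ and $s=\sinh(b)/c$, a two-dimensional Gaussian integral gives
\begin{align*}
\Prob\big(W(S)\ge mb\big)&\le\E\exp\Big(\frac s2\big(e^{-b}\norm{\zeta}^2-e^b\norm{z}^2\big)\Big)\\
&=(1+2s\sinh b-cs^2)^{-m/2}=\big(1+\sinh^2(b)/c\big)^{-m/2}.
\end{align*}
The same bound holds for $-W(S)$ by symmetry. Choose $b$ with $\sinh^2b=c(e^{2u/m}-1)$, so that the bound equals $e^{-u}$. If $u\le m$, then $b^2\le8cu/m$, so $mb\le4\sqrt{\ell(S)u}$. If $u>m$, then $\cosh b\le e^{u/m}$, so $mb\le u+m\log2\le2u$. This proves (\ref{eq:t3}).

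\emph{The event $\Omega$.} Let $\Omega$ be the event that none of the deviations in (\ref{eq:t1})--(\ref{eq:t3}) occurs for any $|T|\le k$ or $S\subset K$, where we take $t=L|T\setminus K|+u$. Since
\[
\sum_Te^{-L|T\setminus K|}\le2^k(1+k/n)^n\le(2e)^k,
\]
a union bound gives $\Prob(\Omega^c)\le e^{-u/2}=o(1)$. On $\Omega$ we have $D(T)\le L|T\setminus K|+o(kL)$.

Up to a term that does not depend on $T$, the criterion in (\ref{eq:est}) equals
\[
\ell(S)+W(S)-\lambda|S|+\lambda|T\setminus K|-D(T),\qquad S=K\setminus T .
\]
Comparing $\Th$ with $K\setminus S$, we find that on $\Omega$, for every $S\subset K$,
\begin{equation}\label{eq:compare}
\ell(\Sh)+W(\Sh)-\lambda|\Sh|+\eps L|\Th\setminus K|\le\ell(S)+W(S)-\lambda|S|+o(kL).
\end{equation}
The choice $S=\emptyset$, with the bound on $W(\Sh)$, gives $\ell(\Sh)=O(kL)$. Hence $W(S)=o(kL)$ for all $S\subset\Sh$, and (\ref{eq:compare}) proves (i).

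The choice $S=\Sh$ gives $|\Th\setminus K|=o(k)$. Therefore $D(\Th)=o(kL)$ and $\norm{G_{\Th}^+}\le2e^{1+o(\rho)}$. By (i) and the bound on $W(\Sh)$, we also have $\norm{\zeta_{\Sh}}^2\le e^{(1+\eps+o(1))\rho}\norm{z}^2$. Since $d=G_{\Th}^+\zeta_{\Sh}$, on $\Omega$ we obtain
\[
\norm{d}^2\le\norm{G_{\Th}^+}^2\big(1-e^{-2D(\Th)/m}\big)\norm{\zeta_{\Sh}}^2\le o(\rho)\,e^{(1+2\eps)\rho}\norm{z}^2 .
\]
Taking expectations bounds the first term in (ii).

\emph{The complement of $\Omega$.} Comparing $\Th$ with $K$ shows that $\norm{y-G\thh}^2\le e^{2\rho}\norm{z}^2$ always. Put
\[
v=G(\thh-\theta),\qquad Z=\max_{|T|=2k}\norm{\Pi_Tz}^2,\qquad \kappa=\max_{|T|=2k}\norm{G_T^+}.
\]
Then $\norm{v}^2\le2\sqrt Z\norm{v}+(e^{2\rho}-1)\norm{z}^2$, and so
\[
\norm{\thh-\theta}^2\le\kappa^2\norm{v}^2\le4\kappa^2\big(Z+\rho e^{2\rho}\norm{z}^2\big).
\]
There are at most $e^{3kL}$ sets of size $2k$. For any fixed matrix, this gives $\E_ze^{Z/4}\le2^ke^{3kL}$ and hence
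\begin{equation}\label{eq:Z}
\E_zZ^2=O\big((kL)^2\big).
\end{equation}
By (\ref{eq:t2}) and a union bound, $\Prob(\kappa\ge2e^{1+3\rho}s)\le s^{-m/2}$ for $s\ge1$, so $\E\kappa^4=O(e^{12\rho})$. It follows that $\E\norm{\thh-\theta}^4=O((kL)^2e^{16\rho})$. By Cauchy--Schwarz, the second term in (ii) is $O(kL\,e^{8\rho-u/4})=o(kL)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(c)]
By (\ref{eq:fixed}), only upper bounds are needed. Both arguments are standard, and we include them for completeness.

Suppose that $\rho\to0$. By~\cite{BDDW} there are matrices with $\norm{A_T^*A_T-I}\le\delta$ for all $|T|\le3k$, where $\delta\to0$. In particular, $\norm{A}_F^2\le(1+\delta)n$. The least-squares estimator $\widetilde x$ over $\Sigma_k$ obeys $(1-\delta)\norm{\widetilde x-x}^2\le4Z$, with $Z$ defined as above for $A$. So $\E\norm{\widetilde x-x}^2=O(kL)$ by (\ref{eq:Z}). Write
\[
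\widetilde x+A^*(y-A\widetilde x)=x+g+b,\qquad g=A^*z,\quad b=(I-A^*A)(\widetilde x-x),
\]
and note that $\norm{b_T}\le\delta\norm{\widetilde x-x}$ whenever $|T|\le k$. Soft-threshold this vector at $t=\sqrt{2(1+\delta)L}$ to get $s$. Let $\xh=s_T$, where $T$ indexes the $k$ entries of $s$ largest in magnitude. If $x$ is supported in a set $K$ of size $k$, then $\norm{s_{K\setminus T}}\le\norm{s_{T\setminus K}}$. Therefore
\[
\norm{\xh-x}\le\norm{s_K-x}+2\norm{s_{T\setminus K}}\le\sqrt k\,t+\norm{g_K}+2\norm{(|g|-t)_+}+3\delta\norm{\widetilde x-x}.
\]
Each $g_j$ has variance at most $1+\delta$, so $\E(|g_j|-t)_+^2\le(1+\delta)k/n$. The last three terms thus have second moment $o(kL)$, and $nM^*(A)\le(2+o(1))kL=(1+o(1))m\rho$.

Suppose next that $k=1$ and $\rho\to\rho_1\in(0,\infty)$. We use Shannon's random coding argument with expurgation. Fix $s>e^{\rho_1}-1$ and draw $2n$ independent uniform unit vectors $a_j$. For a fixed unit vector $v$, we have $\Prob(|\langle a_j,v\rangle|\ge c)\le(1-c^2)^{(m-1)/2}$. If $y=\sqrt{ms}\,a_j+z$, the squared sine of the angle between $y$ and $a_j$ tends to $1/(1+s)$ in probability. By a union bound, $\widehat\jmath=\arg\max_i|\langle a_i,y\rangle|$ equals $j$ with probability $1-o(1)$. Likewise, for a suitable constant $c<1$, $\max_{i\ne j}|\langle a_i,a_j\rangle|\le c$ with probability $1-o(1)$.

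By Markov's inequality, some realization contains $n$ vectors whose pairwise inner products are at most $c$ in magnitude and whose error probabilities are all $o(1)$. Take them as the columns of $A$. The set $\{y:\langle a_j,y\rangle>|\langle a_i,y\rangle|\text{ for all }i\ne j\}$ is a convex cone containing $a_j$. By this and by symmetry in the sign, the error probability is $o(1)$ uniformly over $\norm{x}^2\ge ms$.

Let $\xh$ be the least-squares fit on $\{\widehat\jmath\}$ if $\norm{y}^2\ge m(1+s+\eps)$, and let $\xh=0$ otherwise. With probability $1-o(1)$, uniformly in $x$, the first case occurs if $\norm{x}^2\ge m(s+2\eps)$ and the second occurs if $\norm{x}^2\le ms$. So with probability $1-o(1)$ the loss is at most $m(s+2\eps)+\langle a_j,z\rangle^2$. The loss is always $O(m+\norm{z}^2)$, because $\norm{\xh-x}^2\le4\norm{z}^2/(1-c)$ in the first case and $\norm{x}\le\norm{y}+\norm{z}$ in the second. Hence $nM^*(A)\le m(s+2\eps+o(1))$ with $\norm{A}_F^2=n$. Let $s$ decrease to $e^{\rho_1}-1$ and $\eps$ to $0$.
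\end{proof}

\end{document}
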